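\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vol}{\mathrm{vol}_n}
\newcommand{\Ent}{\mathrm{Ent}_\gamma}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title{A simultaneous Blaschke--Santal\'o inequality and uniqueness for the multimarginal K\"ahler--Einstein system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a single coupling realizes the Blaschke--Santal\'o inequality for all pairs at once. For centered measures on $\R^n$ it consists of the optimal transportation mappings from the Gaussian measure. For convex bodies it consists of the boundary values of the optimal mappings from the ball. The latter works for all symmetric bodies if $n\le 3$, and in every dimension for classes of bodies much larger than the unconditional one. In these cases we obtain the sharp inequality for many sets and many functions with an arbitrary nonnegative matrix of interactions and an arbitrary non-increasing profile. We also answer, in all dimensions and without symmetry, the question of Kolesnikov and Werner on uniqueness for the multimarginal K\"ahler--Einstein system.
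\end{abstract}

\section{Introduction}

For a convex body $K\subset\R^n$ let $r(K)=(\vol(K)/\vol(B^n_2))^{1/n}$, where $B^n_2$ is the Euclidean unit ball. The Blaschke--Santal\'o inequality says that any two $0$-symmetric convex bodies $K,L$ contain points $x\in K$, $y\in L$ with
\begin{equation}\label{BS}
\langle x,y\rangle\ge r(K)\,r(L).
\end{equation}
The point $x$ depends on $L$. This paper is about the following question. Can one choose a random point in every body, once and for all, so that (\ref{BS}) holds on average for all pairs simultaneously?

The question comes from the inequalities for many functions. The functional form of (\ref{BS}) is due to K.~Ball \cite{Ball}, see also \cite{AKM,FM}. M.~Fathi \cite{Fathi} showed that it amounts to the transportation inequality
\begin{equation}\label{fathi}
\tfrac12 W_2^2(\mu,\nu)\le \Ent(\mu)+\Ent(\nu)
\end{equation}
for centered $\mu$. Here $W_2$ is the quadratic Kantorovich distance and $\Ent$ is the entropy relative to the standard Gaussian measure $\gamma$. Guided by the theory of barycenters \cite{AC,GS}, A.~Kolesnikov and E.~Werner \cite{KW} conjectured a version for $k$ functions. We state it for general interactions.

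A \emph{weight matrix} is a symmetric $k\times k$ matrix $J$ with
$$
J_{ij}\ge0,\qquad J_{ii}=0,\qquad d_i:=\sum_{j}J_{ij}>0,\qquad \sum_i d_i=1 .
$$
Its graph has an edge $ij$ whenever $J_{ij}>0$. For $x=(x_1,\dots,x_k)\in(\R^n)^k$ put
$$
Q_J(x)=\sum_{i,j=1}^k J_{ij}\langle x_i,x_j\rangle .
$$
Multimarginal problems with such costs were studied in \cite{PV}. Let $\rho\colon[0,\infty)\to[0,\infty)$ be non-increasing, and let $f_i\colon\R^n\to\R_+$ be even integrable functions with
\begin{equation}\label{hyp}
\prod_{i=1}^k f_i(x_i)^{d_i}\le\rho(Q_J(x))\qquad\text{whenever } Q_J(x)\ge0 .
\end{equation}
The problem is whether
\begin{equation}\label{concl}
\prod_{i=1}^k\Bigl(\int_{\R^n}f_i\,dx\Bigr)^{d_i}\le\int_{\R^n}\rho(|u|^2)\,du .
\end{equation}

The conjecture of \cite{KW} is the case of equal weights $J_{ij}=\frac1{k(k-1)}$, and it was proved there for unconditional functions. P.~Kalantzopoulos and C.~Saroglou \cite{KS} reduced it to an inequality for sets. S.~Nakamura and H.~Tsuji \cite{NT} proved it for exponential $\rho$ by a general Gaussian saturation theorem, and T.~Courtade and E.~Wang \cite{CW} removed the evenness in that case. The full conjecture was recently settled by S.~Chen, Y.~Li, D.~Xi and Z.-F.~Xu \cite{CLXX}. Their proof uses that for equal weights $Q_J$ has exactly $n$ positive directions, so that the optimal plan lies on a spacelike graph. A general $Q_J$ has no such structure. For the cycle of length five it has $3n$ positive directions.

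We do not use the optimal plan to prove (\ref{concl}). We use a coupling which does not depend on $J$ and is good on every edge separately.

A second problem raised in \cite{KW} concerns the Euler--Lagrange equations. Let $C>0$, $\lambda_i>0$, $\sum_i\lambda_i=1$. One looks for convex functions $U_i\colon\R^n\to\R$, with $e^{-U_i}$ integrable, such that
\begin{equation}\label{KE}
\frac{e^{-U_i}}{\int e^{-U_i}dx}=p\Bigl(\frac{\nabla U_i}{C}+\lambda_i x\Bigr)\det\Bigl(\frac{D^2U_i}{C}+\lambda_iI\Bigr),\qquad 1\le i\le k .
\end{equation}
Here $p$ is the density of the barycenter, with weights $\lambda_i$, of the measures $\mu_i$ whose densities are the left-hand sides. Uniqueness for this system of K\"ahler--Einstein type is left open in \cite[Section 8]{KW}. The case of two functions was treated in \cite{CKW}, and maximizers were studied in \cite{CKLR,Kol}. We understand (\ref{KE}) in the weak sense: the mapping $\nabla U_i/C+\lambda_ix$ pushes $\mu_i$ forward onto the barycenter.

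\subsection{The main results}

Section \ref{cov} contains two covariance identities. The Gaussian one is classical. The other one, which appears to be new, holds for odd functions on the unit sphere of $\R^m$, $m\le3$.

\vskip 2mm
\noindent
In Section \ref{measures} we answer the above question for measures. We write $h(\mu)=-\int f\log f\,dx$ for $\mu=f\,dx$.

\vskip 2mm
\noindent
{\bf Theorem \ref{thm-measures}} (centered case).
{\em Let $\mu,\nu$ be centered probability measures on $\R^n$ with finite entropies and second moments. Let $\nabla\varphi,\nabla\psi$ be the optimal mappings of $\gamma$ onto $\mu,\nu$. Then
$$
\int\langle\nabla\varphi,\nabla\psi\rangle\,d\gamma\ge\frac{n}{2\pi e}\,e^{\frac{h(\mu)+h(\nu)}{n}},
\qquad
\frac12\int|\nabla\varphi-\nabla\psi|^2d\gamma\le\Ent(\mu)+\Ent(\nu).
$$}
This strengthens (\ref{fathi}). The Talagrand-type inequality for barycenters of \cite{KW,NT,CW} follows by summing over pairs.

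\vskip 2mm
\noindent
In Sections \ref{sets} and \ref{equality} we treat convex bodies. Let $\cE=(E_a)$ be a finite family of nonzero subspaces of $\R^n$, with orthogonal projections $P_a$, such that
\begin{equation}\label{decomp}
\dim E_a\le3,\qquad \sum_a c_aP_a=I\quad\text{for some } c_a>0 .
\end{equation}
A set or a function is \emph{$\cE$-symmetric} if it is invariant under all the reflections $I-2P_a$. For $n\le3$ and $\cE=(\R^n)$ this means just central symmetry. The coordinate lines give the unconditional class. An orthogonal decomposition into blocks of dimension at most three asks for only $\lceil n/3\rceil$ reflections. Another example is given by any finite irreducible subgroup of $O(n)$ containing an involution $R$ with $1\le\mathrm{rank}(I-R)\le3$. There (\ref{decomp}) follows by averaging over the group.

Let $\nabla\varphi_K$ be the optimal mapping of the uniform measure on $B^n_2$ onto the uniform measure on $K$. Let $\sigma$ be the uniform probability measure on $S^{n-1}$.

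\vskip 2mm
\noindent
{\bf Theorems \ref{thm-sets} and \ref{thm-equality}.}
{\em Let $K,L$ be $\cE$-symmetric convex bodies, for instance any $0$-symmetric convex bodies if $n\le3$. Then
$$
\int_{S^{n-1}}\langle\nabla\varphi_K,\nabla\varphi_L\rangle\,d\sigma\ge r(K)\,r(L),
$$
with equality if and only if $K$ is an ellipsoid and $L$ is a dilate of its polar body $K^\circ$.}

\vskip 2mm
\noindent
In Section \ref{many} we deduce the inequalities for many sets and many functions.

\vskip 2mm
\noindent
{\bf Theorem \ref{thm-functions}.}
{\em Let $J$ be any weight matrix and $\rho$ any non-increasing profile. Then (\ref{hyp}) implies (\ref{concl}) for all even functions if $n\le3$, and for all $\cE$-symmetric functions in every dimension. The same holds for all even functions in every dimension if the graph of $J$ is bipartite.}

\vskip 2mm
\noindent
We do not settle (\ref{concl}) completely. For $n\ge4$, general $J$ and merely even functions, we obtain the sharp bound for exponential $\rho$. For other profiles we lose a factor $\kappa_n\sim\sqrt{\pi n}$, which does not depend on $k$, $J$ or $\rho$. Remark \ref{no4} shows that our identity has no analogue in dimensions $m\ge4$.

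\vskip 2mm
\noindent
In Section \ref{KEsection} we classify the critical points of the Blaschke--Santal\'o functional for every weight matrix (Theorem \ref{thm-critical}). This solves the uniqueness problem for (\ref{KE}), with no assumption of symmetry or smoothness.

\vskip 2mm
\noindent
{\bf Theorem \ref{thm-KE}.}
{\em Let $k\ge3$ and $n\ge1$. System (\ref{KE}) has a solution if and only if $\max_i\lambda_i<\frac12$. The solution is then unique up to additive constants, and every $U_i$ is a multiple of $|x|^2$ plus a constant.}

\section{Covariance identities and facts about optimal transportation}\label{cov}

For a convex function $\varphi$ we denote by $D^2_a\varphi$ the absolutely continuous part of the distributional Hessian $D^2\varphi\ge0$. By Alexandrov's theorem, $\varphi$ has at almost every point a second order Taylor expansion with Hessian $D^2_a\varphi$. We use the following known facts.

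\begin{enumerate}
\item (Brenier, McCann; see \cite[Theorems 2.12 and 4.8]{Villani}.) For probability measures $f\,dx$, $g\,dx$ with finite second moments there is a unique gradient of a convex function $\nabla\varphi$ pushing the first forward onto the second. It satisfies $f=g(\nabla\varphi)\det D^2_a\varphi$ almost everywhere with respect to $f\,dx$.
\item (Caffarelli \cite{Caf1,Caf2}.) For a convex body $K$ the potential $\varphi_K$ is smooth in the open unit ball, where $\det D^2\varphi_K=r(K)^n$. Its gradient extends to a continuous mapping of $B^n_2$ onto $K$.
\item If $A,A'$ are positive definite $m\times m$ matrices, then $AA'$ is diagonalizable with positive eigenvalues. Hence
\begin{equation}\label{trace}
\tr(AA')\ge m(\det A\,\det A')^{1/m}\ge m+\log\det A+\log\det A',
\end{equation}
and the outer terms are equal if and only if $AA'=I$.
\end{enumerate}

Let $T_sF(x)=\int F(sx+\sqrt{1-s^2}\,z)\,d\gamma(z)$, $0<s<1$. The next lemma is the Gaussian covariance identity, see \cite{HPS}. It was combined with positivity of the trace of a product of Hessians by Y.~Hu \cite{Hu}, in his correlation inequality for convex functions.

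\begin{lemma}\label{gauss-id}
Let $\varphi,\psi$ be convex functions on $\R^n$ with gradients in $L^2(\gamma)$. Put $\Gamma^\varphi_s=s^{-1}D(T_s\nabla\varphi)$. Then $\Gamma_s^\varphi$ is symmetric, $\Gamma^\varphi_s\ge T_s(D^2_a\varphi)$, and
$$
\int\langle\nabla\varphi,\nabla\psi\rangle\,d\gamma-\Bigl\langle\int\nabla\varphi\,d\gamma,\int\nabla\psi\,d\gamma\Bigr\rangle
=\int_0^1 2s\int\tr(\Gamma^\varphi_s\Gamma^\psi_s)\,d\gamma\,ds .
$$
\end{lemma}

\begin{proof}
Integration by parts shows that $\Gamma_s^\varphi(x)$ is the integral of the Gaussian kernel of $T_s$ against the measure $D^2\varphi$. This gives the first two claims. Let $F_l$, $G_l$ be the components of degree $l$ in the Hermite expansions of $\nabla\varphi$, $\nabla\psi$. Since $T_sF_l=s^lF_l$,
$$
s^2\int\tr(\Gamma^\varphi_s\Gamma^\psi_s)\,d\gamma=\sum_{l\ge1}l\,s^{2l}\int\langle F_l,G_l\rangle\,d\gamma .
$$
Multiply by $2/s$ and integrate over $(0,1)$.
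\end{proof}

In dimension at least two, an identity of this kind valid for all functions characterizes Gaussian measures \cite{BGH}. Identities on the sphere with spherical gradients were found in \cite{BD}. We need the full Euclidean gradients, because they preserve the positivity of Hessians. Such an identity becomes possible for odd functions. It is an inhomogeneous relative of \'Asgeirsson's mean value theorem for the operator $\langle\nabla_x,\nabla_y\rangle$.

\begin{proposition}\label{sphere-id}
Let $m\in\{1,2,3\}$. There is a probability measure $\pi_m$ on $B^m_2\times B^m_2$, with both marginals uniform on $B^m_2$, such that for all odd $f,g\in C^1(B^m_2)$
\begin{equation}\label{id}
\int_{S^{m-1}}fg\,d\sigma=\frac1m\int\langle\nabla f(x),\nabla g(y)\rangle\,d\pi_m(x,y).
\end{equation}
The support of $\pi_1$ is the whole square. For $m=2,3$ the support of $\pi_m$ contains the set $\{|x+y|+|x-y|=2\}$.
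\end{proposition}

\begin{proof}
For $m=1$ take the product of the uniform measures. For $m=2,3$ let $\pi_m$ be the law of $(x,y)=(a+b,a-b)$, where $a,b$ are defined as follows.
\begin{itemize}
\item For $m=2$, $a=\sqrt t\,\zeta_1$ and $b=\sqrt{1-t}\,\zeta_2$. Here $t$ is uniform on $[0,1]$, and $(\zeta_1,\zeta_2)$ is independent of $t$ and uniform on $S^3\subset\R^2\times\R^2$.
\item For $m=3$, $a=t\theta_1$ and $b=(1-t)\theta_2$. Here $t$ has density $6t(1-t)$ on $[0,1]$, the $\theta_i$ are uniform on $S^2$, and all three are independent.
\end{itemize}
In both cases $|a|+|b|\le1$, and every pair with $|a|+|b|=1$ is in the support. The law of $(a,b)$ is invariant under the exchange of $a$ and $b$ and under changes of their signs.

Fix $\xi,\eta\in\R^m$ and put $\alpha=|\xi+\eta|$, $\beta=|\xi-\eta|$. By these symmetries,
$$
\chi(\xi,\eta):=\int\cos\langle\xi,x\rangle\cos\langle\eta,y\rangle\,d\pi_m
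=\E\cos\bigl(\langle\xi+\eta,a\rangle+\langle\xi-\eta,b\rangle\bigr).
$$
Let $\omega_m(|\xi|)$ be the Fourier transform of $\sigma$ on $S^{m-1}$. Then $\omega_3(s)=\sin s/s$ and $\omega_4(s)=-2\omega_2'(s)/s$. Suppose $\alpha\ne\beta$. For $m=2$ the substitution $s^2=t\alpha^2+(1-t)\beta^2$ gives
$$
\chi=\int_0^1\omega_4\Bigl(\sqrt{t\alpha^2+(1-t)\beta^2}\Bigr)dt=\frac{4(\omega_2(\beta)-\omega_2(\alpha))}{\alpha^2-\beta^2}.
$$
For $m=3$,
$$
\chi=\frac6{\alpha\beta}\int_0^1\sin(t\alpha)\sin((1-t)\beta)\,dt
=\frac{6(\alpha\sin\beta-\beta\sin\alpha)}{\alpha\beta(\alpha^2-\beta^2)}
=\frac{6(\omega_3(\beta)-\omega_3(\alpha))}{\alpha^2-\beta^2}.
$$
Since $\alpha^2-\beta^2=4\langle\xi,\eta\rangle$, in both cases
\begin{equation}\label{chi}
\frac1m\langle\xi,\eta\rangle\,\chi(\xi,\eta)=\frac12\bigl(\omega_m(\beta)-\omega_m(\alpha)\bigr).
\end{equation}
This is (\ref{id}) for $f=\sin\langle\xi,\cdot\rangle$ and $g=\sin\langle\eta,\cdot\rangle$. Differentiating in $\xi,\eta$ at zero gives (\ref{id}) for odd polynomials, and these are dense among odd functions in $C^1(B^m_2)$.

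Finally, letting $\eta\to0$ we get $\chi(\xi,0)=-m\,\omega_m'(|\xi|)/|\xi|$. This is the Fourier transform of the uniform measure on $B^m_2$. So $x$ is uniform, and by symmetry so is $y$.
\end{proof}

\begin{remark}\label{no4}
No such measure exists for $m\ge4$. Indeed, (\ref{id}) implies (\ref{chi}), and comparing Taylor coefficients in (\ref{chi}) gives
$$
\int\langle\xi,x\rangle^2\langle\eta,y\rangle^2d\pi_m=\frac{|\xi|^2|\eta|^2+\frac23\langle\xi,\eta\rangle^2}{(m+2)(m+4)}.
$$
Hence the correlation coefficient of $|x|^2$ and $|y|^2$ equals $-\frac{m-1}3$. This is impossible for $m\ge5$. For $m=4$ it forces $|x|^2+|y|^2=\frac43$ almost surely, which fails when $x$ is near $0$.
\end{remark}

\section{A simultaneous Talagrand-type estimate}\label{measures}

We write $b(\mu)=\int x\,d\mu$.

\begin{theorem}\label{thm-measures}
Let $\mu,\nu$ be probability measures on $\R^n$ with finite entropies and second moments. Let $\nabla\varphi,\nabla\psi$ be the optimal mappings of $\gamma$ onto $\mu,\nu$. Then
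\begin{equation}\label{m1}
\int\langle\nabla\varphi,\nabla\psi\rangle\,d\gamma\ge\langle b(\mu),b(\nu)\rangle+\frac{n}{2\pi e}\,e^{\frac{h(\mu)+h(\nu)}{n}},
\end{equation}
and consequently
\begin{equation}\label{m2}
\frac12\int|\nabla\varphi-\nabla\psi|^2d\gamma\le\Ent(\mu)+\Ent(\nu)-\langle b(\mu),b(\nu)\rangle .
\end{equation}
\end{theorem}

\begin{proof}
By the change of variables formula, $\log\det D^2_a\varphi$ is in $L^1(\gamma)$ and has integral $h(\mu)-h(\gamma)$. Lemma \ref{gauss-id} and the concavity of $\log\det$ give $\log\det\Gamma^\varphi_s\ge T_s(\log\det D^2_a\varphi)$. Therefore
$$
\int\log\det\Gamma^\varphi_s\,d\gamma\ge h(\mu)-h(\gamma),
$$
and similarly for $\psi$. By (\ref{trace}) and Jensen's inequality, for every $s$,
$$
\int\tr(\Gamma^\varphi_s\Gamma^\psi_s)\,d\gamma\ge n\exp\Bigl(\frac{h(\mu)+h(\nu)-2h(\gamma)}n\Bigr).
$$
As $h(\gamma)=\frac n2\log(2\pi e)$, Lemma \ref{gauss-id} yields (\ref{m1}). Using $e^t\ge1+t$ we get
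\begin{equation}\label{m3}
\int\langle\nabla\varphi,\nabla\psi\rangle\,d\gamma\ge\langle b(\mu),b(\nu)\rangle+h(\mu)+h(\nu)-n\log(2\pi).
\end{equation}
This is (\ref{m2}), because $\Ent(\mu)=-h(\mu)+\frac n2\log(2\pi)+\frac12\int|x|^2d\mu$.
\end{proof}

T.~Courtade, M.~Fathi and D.~Mikulincer \cite{CFMi} proved (\ref{fathi}) by a martingale coupling in which time is reversed for one of the two measures. In Theorem \ref{thm-measures} both measures are treated in the same way. This is what allows any number of them.

\begin{corollary}\label{cor-graph}
Let $J$ be a weight matrix.

\noindent
(i) Let $\mu_1,\dots,\mu_k$ have finite entropies and second moments, and suppose that $Q_J(b(\mu_1),\dots,b(\mu_k))\ge0$. Then the optimal mappings $\nabla\varphi_i$ of $\gamma$ onto $\mu_i$ satisfy
$$
\frac14\sum_{i,j}J_{ij}\int|\nabla\varphi_i-\nabla\varphi_j|^2d\gamma\le\sum_i d_i\,\Ent(\mu_i).
$$

\noindent
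(ii) If $V_i\colon\R^n\to\R\cup\{+\infty\}$ are even and measurable, and $\sum_id_iV_i(x_i)\ge\frac12Q_J(x)$ for all $x$, then $\prod_i\bigl(\int e^{-V_i}dx\bigr)^{d_i}\le(2\pi)^{n/2}$.
\end{corollary}

\begin{proof}
For (i), sum (\ref{m2}) with weights $J_{ij}$. For (ii), let $\mu_i$ have density $e^{-V_i}/Z_i$ on the set $\{|x|\le N,\ |V_i|\le N\}$, where $Z_i$ is the normalizing constant. Then $\log Z_i=h(\mu_i)-\int V_i\,d\mu_i$. By the assumption and (\ref{m3}),
$$
\sum_id_i\int V_i\,d\mu_i\ge\frac12\int Q_J(\nabla\varphi_1,\dots,\nabla\varphi_k)\,d\gamma\ge\sum_id_ih(\mu_i)-\frac n2\log(2\pi).
$$
Hence $\sum_id_i\log Z_i\le\frac n2\log(2\pi)$. Let $N\to\infty$.
\end{proof}

\begin{remark}
For equal weights, (i) implies that the barycenter $\mu$ of the $\mu_i$ satisfies $\frac1{2k}\sum_iW_2^2(\mu,\mu_i)\le\frac{k-1}{k^2}\sum_i\Ent(\mu_i)$. Statement (ii) can also be deduced from the Gaussian saturation theorem of \cite{NT}. What is new in this section is the explicit coupling.
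\end{remark}

\section{The simultaneous inequality for sets}\label{sets}

For two bodies the geometric inequality follows from the functional one by homogeneity. For many bodies this argument gives only the form in which $Q_J(x)\le\sum_id_i\|x_i\|_{K_i}^2$ is assumed for all $x$. The assumption $Q_J\le1$ on $K_1\times\dots\times K_k$ is weaker. To use it we need a coupling inside the bodies which is exact for the ball. We fix a family $\cE$ as in (\ref{decomp}).

\begin{theorem}\label{thm-sets}
Let $K,L\subset\R^n$ be $\cE$-symmetric convex bodies. Then
\begin{equation}\label{sim}
\int_{S^{n-1}}\langle\nabla\varphi_K,\nabla\varphi_L\rangle\,d\sigma\ge r(K)\,r(L).
\end{equation}
\end{theorem}

\begin{proof}
Since $\nabla\varphi_{tK}=t\nabla\varphi_K$, we may assume $r(K)=r(L)=1$. Put $M=D^2\varphi_K$ and $N=D^2\varphi_L$, so that $\det M=\det N=1$ in the open ball. By uniqueness of the optimal mapping, $\varphi_K$ and $\varphi_L$ are $\cE$-symmetric.

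Fix $a$ and let $m=\dim E_a$. Denote by $M_a,N_a$ the operators $P_aMP_a$, $P_aNP_a$ on $E_a$. Let $u$ have law $\sigma$, and put $w=u-P_au$ and $\tau=\sqrt{1-|w|^2}$. Given $w$, the vector $P_au$ is uniform on the sphere of radius $\tau$ in $E_a$.

Fix $0<s<1$. For $e\in E_a$, the function $z\mapsto\partial_e\varphi_K(s(w+\tau z))$ is smooth and odd on the unit ball of $E_a$. Its gradient is $s\tau M_ae$. We apply Proposition \ref{sphere-id} and sum over an orthonormal basis of $E_a$:
$$
\E\bigl[\langle P_a\nabla\varphi_K(su),\nabla\varphi_L(su)\rangle\,\big|\,w\bigr]
=\frac{s^2\tau^2}{m}\int\tr\bigl(M_a(s(w+\tau x))\,N_a(s(w+\tau y))\bigr)d\pi_m(x,y).
$$
We have $\E\tau^2=m/n$. Reweight the law of $w$ by $\frac nm\tau^2$, take $(x,y)$ independent of $w$ with law $\pi_m$, and put $X_a=w+\tau x$, $Y_a=w+\tau y$. If $m<n$, the original density of $w$ on the unit ball of $E_a^\perp$ is proportional to $\tau^{m-2}$. So the new density is proportional to $\tau^m$, that is, to the volume of the section of $B^n_2$ through $w$ parallel to $E_a$. If $m=n$, then $w=0$. In both cases $X_a$ and $Y_a$ are uniform on $B^n_2$, and
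\begin{equation}\label{block}
\int_{S^{n-1}}\langle P_a\nabla\varphi_K(su),\nabla\varphi_L(su)\rangle\,d\sigma(u)=\frac{s^2}n\,\E\tr\bigl(M_a(sX_a)N_a(sY_a)\bigr).
\end{equation}

Let $(e_l)$ be an orthonormal basis of $E_a$ consisting of eigenvectors of $M_a$. By the concavity of the logarithm,
\begin{equation}\label{fischer}
\log\det M_a=\sum_l\log\langle Me_l,e_l\rangle\ge\sum_l\langle(\log M)e_l,e_l\rangle=\tr(P_a\log M).
\end{equation}
Equality holds only if every $e_l$ is an eigenvector of $M$, so only if $ME_a\subset E_a$. By (\ref{trace}) and (\ref{fischer}), the continuous function
$$
\delta_a(X,Y)=\tr\bigl(M_a(X)N_a(Y)\bigr)-\dim E_a-\tr(P_a\log M(X))-\tr(P_a\log N(Y))
$$
is nonnegative for $|X|,|Y|<1$.

Now sum (\ref{block}) with weights $c_a$. By (\ref{decomp}) we have $\sum_ac_a\dim E_a=n$ and $\sum_ac_a\tr(P_a\log M)=\log\det M=0$, and the same for $N$. All $X_a$, $Y_a$ have the same law, so the logarithmic terms cancel:
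$$
\frac1{s^2}\int_{S^{n-1}}\langle\nabla\varphi_K(su),\nabla\varphi_L(su)\rangle\,d\sigma(u)=1+\frac1n\sum_ac_a\,\E\,\delta_a(sX_a,sY_a).
$$
Let $s\to1$. The gradients are continuous on the closed ball, and Fatou's lemma gives
\begin{equation}\label{deficit}
\int_{S^{n-1}}\langle\nabla\varphi_K,\nabla\varphi_L\rangle\,d\sigma\ge1+\frac1n\sum_ac_a\,\E\,\delta_a(X_a,Y_a)\ge1 . \qedhere
\end{equation}
\end{proof}

\section{Characterization of the equality cases}\label{equality}

\begin{theorem}\label{thm-equality}
Equality holds in (\ref{sim}) if and only if $K$ is an ellipsoid and $L$ is a dilate of $K^\circ$.
\end{theorem}

\begin{proof}
We keep the notation and the normalization of the previous proof. If $K=AB^n_2$ and $L=A^{-1}B^n_2$ with $A$ positive definite, then $\nabla\varphi_K(u)=Au$ and $\nabla\varphi_L(u)=A^{-1}u$. So equality holds.

Conversely, assume equality. By (\ref{deficit}) and continuity, $\delta_a$ vanishes at all points of the support of $(X_a,Y_a)$ with $|X|,|Y|<1$. The equality cases of (\ref{fischer}) and (\ref{trace}) give two conclusions.

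First, $M$ and $N$ leave $E_a$ invariant at every point of the open ball. So the mixed derivatives of $\varphi_K$ between $E_a$ and $E_a^\perp$ vanish, and $M_a(X)=M_a(P_aX)$. The same holds for $N$.

Second, taking $w=0$, we have $M_a(x)N_a(y)=I$ whenever $x,y$ lie in the open unit ball of $E_a$ and $(x,y)$ is in the support of $\pi_m$.

For $m=1$ it follows that $M_a$ is constant. For $m\ge2$, let $x,x'$ be linearly independent points of the open unit ball of $E_a$. The ellipsoid $\{y:|x+y|+|x-y|\le2\}$ lies in the unit ball and touches the sphere only at $\pm x/|x|$. The same is true for $x'$. By the intermediate value theorem the boundaries of these two ellipsoids have a common point $y$, and necessarily $|y|<1$. Then $M_a(x)=N_a(y)^{-1}=M_a(x')$. By continuity $M_a$ is constant.

In all cases $M_a$ is constant and $N_a=M_a^{-1}$. The invariant subspaces $E_a$ span $\R^n$. Hence $M$ is a constant matrix $A$ and $N=A^{-1}$. By symmetry $P_a\nabla\varphi_K(0)=0$ for all $a$, so $\nabla\varphi_K(x)=Ax$. Thus $K=AB^n_2$, and likewise $L=A^{-1}B^n_2$.
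\end{proof}

\section{The Blaschke--Santal\'o inequality for many sets and many functions}\label{many}

Put
$$
\kappa_n=\frac{(2\pi e/n)^{n/2}}{\vol(B^n_2)} .
$$
By Stirling's formula, $\kappa_n\sim\sqrt{\pi n}$.

\begin{theorem}\label{thm-many}
Let $J$ be a weight matrix and $K_1,\dots,K_k\subset\R^n$ convex bodies. Assume that

\noindent
(a) all $K_i$ are $\cE$-symmetric, or

\noindent
(b) all $K_i$ are $0$-symmetric and the graph of $J$ is bipartite.

\noindent
Then
\begin{equation}\label{maxQ}
\max_{x_i\in K_i}Q_J(x)\ge\sum_{i,j}J_{ij}\,r(K_i)\,r(K_j).
\end{equation}
In particular, if $Q_J\le1$ on $K_1\times\dots\times K_k$, then
\begin{equation}\label{volprod}
\prod_{i=1}^k\vol(K_i)^{d_i}\le\vol(B^n_2).
\end{equation}
In case (a), equality holds in (\ref{volprod}) if and only if all $K_i$ are ellipsoids and $K_j=K_i^\circ$ for every edge $ij$. For a connected graph with an odd cycle this means that $K_i=B^n_2$ for all $i$.

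For arbitrary $J$ and arbitrary bodies with centroid at the origin, (\ref{volprod}) holds with the right-hand side multiplied by $\kappa_n$.
\end{theorem}

\begin{proof}
In case (a), take $x_i=\nabla\varphi_{K_i}(u)\in K_i$, average over $u\in S^{n-1}$, and apply Theorem \ref{thm-sets} to each edge. This proves (\ref{maxQ}). The arithmetic-geometric mean inequality
$$
\sum_{i,j}J_{ij}\,r(K_i)\,r(K_j)\ge\prod_ir(K_i)^{2d_i}
$$
then gives (\ref{volprod}). If equality holds in (\ref{volprod}), then on every edge $r(K_i)r(K_j)=1$ and (\ref{sim}) is an equality. By Theorem \ref{thm-equality}, $K_i$ is an ellipsoid and $K_j=K_i^\circ$. The converse is clear. An odd cycle forces $K_i=K_i^\circ$, that is, $K_i=B^n_2$.

We reduce case (b) to the unconditional case by the symmetrization of M.~Meyer and A.~Pajor \cite{MP}, which was also used in \cite{KS}. Single out one coordinate, write points as $(z,t)\in\R^{n-1}\times\R$, and put $K(t)=\{z:(z,t)\in K\}$. For $i$ in the first class of the bipartition and $j$ in the second, define
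$$
K_i'=\Bigl\{\Bigl(y,\frac{a-b}2\Bigr):(y,a),(y,b)\in K_i\Bigr\},\qquad K_j'(t)=\frac{K_j(t)+K_j(-t)}2 .
$$
The first is the Steiner symmetral, so it has the same volume. The volume of the second is at least that of $K_j$, by the Brunn--Minkowski inequality and because $K_j(-t)=-K_j(t)$. The new bodies are $0$-symmetric and invariant under $t\mapsto-t$. They keep any other coordinate symmetries of the old ones. Moreover,
$$
\Bigl\langle\Bigl(y,\frac{a-b}2\Bigr),\Bigl(\frac{z+z'}2,t\Bigr)\Bigr\rangle=\frac12\langle(y,a),(z,t)\rangle+\frac12\langle(y,b),(z',-t)\rangle .
$$
Every edge joins the two classes. So each value of $Q_J$ on the new bodies is the average of two values on the old ones. After $n$ steps the bodies are unconditional, and (a) applies.

For the last claim, apply (\ref{m1}) to the uniform measures on the $K_i$. It gives (\ref{maxQ}) with the right-hand side multiplied by $\kappa_n^{-2/n}$.
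\end{proof}

\begin{remark}
Combining (\ref{volprod}) with the $L_p$-affine isoperimetric inequality, as is done in \cite[Section 5]{KW}, one obtains $\prod_ias_p(K_i)^{d_i}\le as_p(B^n_2)$ for $0\le p\le n$ under the same assumptions.
\end{remark}

We pass to functions by the level set argument of \cite[Proposition 4.1]{KS}.

\begin{theorem}\label{thm-functions}
Let $J$ be a weight matrix and $\rho\colon[0,\infty)\to[0,\infty)$ non-increasing. Let $f_i\colon\R^n\to\R_+$ be integrable functions satisfying (\ref{hyp}). Then (\ref{concl}) holds in each of the following cases:
\begin{enumerate}
\item $n\le3$ and the $f_i$ are even;
\item the $f_i$ are $\cE$-symmetric;
\item the $f_i$ are even and the graph of $J$ is bipartite.
\end{enumerate}
For even $f_i$ and arbitrary $n$ and $J$, (\ref{concl}) holds with the right-hand side multiplied by $\kappa_n$.
\end{theorem}

\begin{proof}
For $s>0$ put $g_i(s)=\vol\{f_i>s\}$ and $g(s)=\vol\{u:\rho(|u|^2)>s\}$. We claim that
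\begin{equation}\label{levels}
\prod_ig_i(s_i)^{d_i}\le g(s),\qquad s=\prod_is_i^{d_i}.
\end{equation}
Write $g(s)=R^n\vol(B^n_2)$. We may assume that $R<\infty$ and that all $g_i(s_i)>0$. If $f_i(x_i)>s_i$ for all $i$, then either $Q_J(x)<0$ or $\rho(Q_J(x))>s$. In both cases $Q_J(x)\le R^2$.

For large $N$ let $K_i$ be the closed convex hull of $\{f_i>s_i\}\cap NB^n_2$. It is a convex body with the symmetries of $f_i$. Since $Q_J$ is affine in each variable, $Q_J\le R^2$ on $K_1\times\dots\times K_k$. Theorem \ref{thm-many} gives $\prod_ir(K_i)^{d_i}\le R$, and (\ref{levels}) follows as $N\to\infty$.

The Pr\'ekopa--Leindler inequality in the variables $\log s_i$ turns (\ref{levels}) into
$$
\prod_i\Bigl(\int_0^\infty g_i\,ds\Bigr)^{d_i}\le\int_0^\infty g\,ds ,
$$
which is (\ref{concl}). For the last claim the same proof applies with $\kappa_ng$ in place of $g$.
\end{proof}

Equality in (\ref{concl}) is attained by $f_i=\rho(|\cdot|^2)$ for every log-concave non-increasing $\rho$. These functions satisfy (\ref{hyp}) because $Q_J(x)\le\sum_id_i|x_i|^2$.

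\section{Uniqueness for the K\"ahler--Einstein system}\label{KEsection}

\subsection{Critical tuples}

Let $\lambda_i>0$, and let $J$ be a symmetric matrix with nonnegative entries, zero diagonal and no zero row. Let $U_i\colon\R^n\to\R$ be convex with $e^{-U_i}$ integrable, and let $\mu_i$ be the probability measure proportional to $e^{-U_i}dx$. We call $(U_i)$ \emph{critical} for $(\lambda,J)$ if
\begin{equation}\label{critical}
\sum_i\lambda_iU_i(x_i)\ge\tfrac12Q_J(x)\qquad\text{for all }x,
\end{equation}
with equality $\pi$-a.e.\ for some measure $\pi$ with marginals $\mu_i$. In other words, the $\lambda_iU_i$ solve the dual multimarginal problem for their own marginals. These are the fixed points of the monotone procedure in \cite[Section 8]{KW}.

Below, $\E$ is the integral with respect to $\pi$, and $H_i=D^2_aU_i(x_i)$. The $\mu_i$ are log-concave, so all their moments are finite.

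\begin{lemma}\label{first}
Let $(U_i)$ be critical. Then, $\pi$-a.e., the $H_i$ are positive definite,
\begin{equation}\label{grad}
\lambda_i\nabla U_i(x_i)=\sum_jJ_{ij}x_j,
\end{equation}
and for all symmetric matrices $W_1,\dots,W_k$
\begin{equation}\label{hess}
\sum_i\lambda_i\tr(W_iH_iW_i)\ge\sum_{i,j}J_{ij}\tr(W_iW_j).
\end{equation}
Moreover, $\sum_jJ_{ij}\,b(\mu_j)=0$ and $\E\tr H_i\le\E|\nabla U_i(x_i)|^2<\infty$ for every $i$.
\end{lemma}

\begin{proof}
For $\pi$-a.e.\ $x$, the difference of the two sides of (\ref{critical}) has a minimum and a second order expansion at $x$. This gives (\ref{grad}), and
$$
\sum_i\lambda_i\langle H_iv_i,v_i\rangle\ge Q_J(v)\qquad\text{for all }v\in(\R^n)^k .
$$
Taking $v_i=W_ie_l$ and summing over an orthonormal basis $(e_l)$ gives (\ref{hess}). Suppose $H_iz=0$, and choose $j$ with $J_{ij}>0$. Take $v_i=tz$, $v_j=z$ and the other vectors zero. Then $\lambda_j\langle H_jz,z\rangle\ge2tJ_{ij}|z|^2$ for all $t$, so $z=0$.

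By (\ref{grad}), $\nabla U_i\in L^2(\mu_i)$. Hence $\int\nabla U_i\,d\mu_i=0$, which is the claim about the $b(\mu_j)$. Finally, for smooth compactly supported $\eta\ge0$, integration by parts against the nonnegative measure $\Delta U_i$ gives
$$
\int\eta\tr D^2_aU_i\,d\mu_i\le\int\bigl(\eta|\nabla U_i|^2-\langle\nabla\eta,\nabla U_i\rangle\bigr)d\mu_i .
$$
Let $\eta\uparrow1$ with $\|\nabla\eta\|_\infty\to0$.
\end{proof}

The next lemma is the Brascamp--Lieb variance inequality \cite{BL} for linear functions. Its use for the volume product of two functions goes back to \cite{NT2}. We need it without smoothness and with the equality case, so we include the standard $L^2$ proof, following \cite{CFM}.

\begin{lemma}\label{BLlemma}
Let $U\colon\R^n\to\R$ be convex, with $H=D^2_aU>0$ a.e., and let $\mu=e^{-U}dx$ be a centered probability measure. Then $\int|x|^2d\mu\le\int\tr H^{-1}d\mu$. If equality holds, then $\mu$ is Gaussian.
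\end{lemma}

\begin{proof}
Put $Lv=\Delta v-\langle\nabla U,\nabla v\rangle$ for $v\in C^\infty_c(\R^n)$. Bochner's formula for mollifications of $U$ gives, in the limit,
\begin{equation}\label{bochner}
\int(Lv)^2d\mu\ge\int\|D^2v\|^2_{HS}\,d\mu+\int\langle H\nabla v,\nabla v\rangle\,d\mu .
\end{equation}

The functions $Lv$ are dense among the functions of mean zero in $L^2(\mu)$. Indeed, let $g\in L^2(\mu)$ be orthogonal to all of them. Then $q=ge^{-U}$ solves $\Delta q=-\mathrm{div}(q\nabla U)$, where $q\nabla U\in L^2_{loc}$. So $q$, and hence $g$, is in $H^1_{loc}$. Testing with $\eta^2g$ gives $\int\eta^2|\nabla g|^2d\mu\le4\int g^2|\nabla\eta|^2d\mu$ for every cutoff function $\eta$. Thus $g$ is constant.

Let $f(x)=\langle x,e\rangle$, and choose $v_l$ with $-Lv_l\to f$ in $L^2(\mu)$. By (\ref{bochner}),
\begin{align*}
-2\int fLv_l\,d\mu-\int(Lv_l)^2d\mu+\int\|D^2v_l\|_{HS}^2\,d\mu
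&\le\int\bigl(2\langle e,\nabla v_l\rangle-\langle H\nabla v_l,\nabla v_l\rangle\bigr)d\mu\\
&\le\int\langle H^{-1}e,e\rangle\,d\mu .
\end{align*}
Therefore
$$
\int f^2d\mu+\limsup_{l\to\infty}\int\|D^2v_l\|^2_{HS}\,d\mu\le\int\langle H^{-1}e,e\rangle\,d\mu .
$$
Summing over an orthonormal basis proves the inequality.

In the case of equality, $D^2v_l\to0$ in $L^2(\mu)$ for each basis vector $e$. Let $\Sigma$ be the covariance matrix of $\mu$. Then $\int\nabla v_l\,d\mu=-\int xLv_l\,d\mu\to\Sigma e$. Every log-concave measure satisfies a Poincar\'e inequality \cite{Bobkov}, so $\nabla v_l\to\Sigma e$ in $L^2(\mu)$. For $g\in C_c^\infty$ we obtain
$$
\int fg\,d\mu=\lim_{l\to\infty}\int\langle\nabla v_l,\nabla g\rangle\,d\mu=\int\langle\Sigma e,\nabla g\rangle\,d\mu=\int\langle\Sigma e,\nabla U\rangle\,g\,d\mu .
$$
Hence $\nabla U(x)=\Sigma^{-1}x$.
\end{proof}

For two functions, (\ref{hess}) follows from $H_2\ge H_1^{-1}$, and the next lemma is then obvious. In general the $H_i$ do not commute, and we use the Perron--Frobenius theorem on the cone of positive semidefinite matrices.

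\begin{lemma}\label{PF}
Let $J$ be a weight matrix. Suppose that positive definite matrices $H_i$ satisfy (\ref{hess}) with $\lambda_i=d_i$. Then
$$
\sum_id_i\tr H_i^{-1}\le\sum_id_i\tr H_i .
$$
\end{lemma}

\begin{proof}
For a tuple $W=(W_i)$ of symmetric matrices put $\bar W_i=d_i^{-1}\sum_jJ_{ij}W_j$ and
$$
(\mathcal TW)_i=2\int_0^\infty e^{-tH_i}\,\bar W_i\,e^{-tH_i}\,dt .
$$
Thus $(\mathcal TW)_i$ is the unique solution $Z$ of $\frac12(H_iZ+ZH_i)=\bar W_i$. The linear map $\mathcal T$ preserves the cone of positive semidefinite tuples. By the Perron--Frobenius theorem for cones, its spectral radius $r$ is an eigenvalue. For a corresponding eigenvector $W$,
$$
r\sum_id_i\tr(W_iH_iW_i)=\sum_{i,j}J_{ij}\tr(W_iW_j).
$$
So $r\le1$ by (\ref{hess}).

Fix $0<\theta<1$, and let now $W=\sum_{l\ge0}\theta^l\,\mathcal T^l(I,\dots,I)$. Then $W_i\ge I$ and $W_i=I+\theta(\mathcal TW)_i$. Consequently
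$$
Y_i:=\tfrac12(H_iW_i+W_iH_i)=H_i+\theta\bar W_i\ge\theta\bar W_i>0 .
$$
Put $S=\sum_{i,j}J_{ij}\tr(W_i^{-1}W_j)$. Since $\tr H_i=\tr(W_i^{-1}Y_i)$, we have
\begin{equation}\label{PF1}
\sum_id_i\tr H_i\ge\theta S .
\end{equation}

For symmetric $A$ and positive definite $Y$,
$$
\tr(AYAY^{-1})=\|Y^{-1/2}AY^{1/2}\|^2_{HS}\ge\tr A^2,
$$
because $Y^{-1/2}AY^{1/2}$ has the same eigenvalues as $A$. Apply this with $A=e^{-tH_i}$ to the formula $W_i=2\int_0^\infty e^{-tH_i}Y_ie^{-tH_i}dt$. We get
$$
\tr(W_iY_i^{-1})\ge2\int_0^\infty\tr e^{-2tH_i}\,dt=\tr H_i^{-1}.
$$
Matrix inversion is decreasing and convex on positive definite matrices. Hence $Y_i^{-1}\le(\theta d_i)^{-1}\sum_jJ_{ij}W_j^{-1}$. By the symmetry of $J$,
\begin{equation}\label{PF2}
\sum_id_i\tr H_i^{-1}\le\theta^{-1}S .
\end{equation}
Combine (\ref{PF1}) and (\ref{PF2}), and let $\theta\to1$.
\end{proof}

\begin{theorem}\label{thm-critical}
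Let $J$ be a weight matrix. A tuple $(U_i)$ is critical for $(d,J)$ if and only if
$$
U_i(x)=\tfrac12\langle A_i(x-b_i),x-b_i\rangle+a_i .
$$
Here the $A_i$ are positive definite with $A_iA_j=I$ on every edge, $\sum_jJ_{ij}b_j=0$ for all $i$, and $\sum_id_ia_i=0$. If the graph is connected and has an odd cycle, then all $A_i=I$.
\end{theorem}

\begin{proof}
Let $(U_i)$ be critical and $b_i=b(\mu_i)$. By Lemma \ref{first}, $\sum_jJ_{ij}b_j=0$, so $Q_J(x+b)=Q_J(x)$. After a translation we may therefore assume that all $\mu_i$ are centered. Put $\bar x_i=d_i^{-1}\sum_jJ_{ij}x_j$. Lemmas \ref{BLlemma}, \ref{PF} and \ref{first}, followed by Jensen's inequality, give
$$
\sum_id_i\E|x_i|^2\le\sum_id_i\E\tr H_i^{-1}\le\sum_id_i\E\tr H_i\le\sum_id_i\E|\bar x_i|^2\le\sum_{i,j}J_{ij}\E|x_j|^2 .
$$
The first and the last terms are equal and finite. So we have equality throughout.

By Lemma \ref{BLlemma}, equality in the first step gives $U_i(x)=\frac12\langle A_ix,x\rangle+a_i$ with $A_i$ positive definite. Equality in the last step gives $x_j=\bar x_i$, $\pi$-a.e., for every edge $ij$. By (\ref{grad}) this reads $x_j=A_ix_i$. In the same way $x_i=A_jx_j$, and hence $A_iA_j=I$. Moreover $\sum_id_i\langle A_ix_i,x_i\rangle=Q_J(x)$ $\pi$-a.e., so equality in (\ref{critical}) means $\sum_id_ia_i=0$. An odd cycle forces $A_i=A_i^{-1}$, that is, $A_i=I$.

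Conversely, for such a tuple (\ref{critical}) follows from $\frac12\langle Ax,x\rangle+\frac12\langle A^{-1}y,y\rangle\ge\langle x,y\rangle$ on each edge. Equality holds for the coupling $x_i=b_i+A_i^{-1/2}z$, where $z$ has law $\gamma$.
\end{proof}

\subsection{The barycenter system}

\begin{theorem}\label{thm-KE}
Let $k\ge3$. System (\ref{KE}) has a solution if and only if $\max_i\lambda_i<\frac12$. In that case there are numbers $s_i>0$ with
\begin{equation}\label{scaling}
s_i\sum_{j\ne i}s_j=\lambda_i,\qquad1\le i\le k,
\end{equation}
and the solutions are exactly $U_i(x)=\frac{C\lambda_i^2}{2s_i^2}|x|^2+a_i$ with arbitrary constants $a_i$.
\end{theorem}

\begin{proof}
Let $(U_i)$ solve (\ref{KE}), and put $J_{ij}=C\lambda_i\lambda_j$ for $i\ne j$, $J_{ii}=0$. We use the duality theory of \cite{AC,GS}, as summarized in \cite[Section 2]{KW}. It provides a tuple of convex functions $\tilde U_i$ satisfying (\ref{critical}), with equality a.e.\ for a coupling of the $\mu_i$. Moreover, $\nabla\tilde U_i/C+\lambda_ix$ is the optimal mapping of $\mu_i$ onto the barycenter. The $\mu_i$ have positive densities, so uniqueness of the optimal mapping shows that $U_i-\tilde U_i$ is constant. After adding constants, $(U_i)$ is therefore critical for $(\lambda,J)$. The matrix $J$ is invertible, so all $\mu_i$ are centered by Lemma \ref{first}.

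We first show that $\lambda_1<\frac12$; the other indices are treated in the same way. In (\ref{hess}) take $W_1=I$ and $W_j=C\lambda_1H_j^{-1}$ for $j\ge2$. Since $k\ge3$ and $\tr(W_2W_3)>0$, this gives
$$
\tr H_1>C^2\lambda_1\sum_{j\ge2}\lambda_j\tr H_j^{-1}\qquad\pi\text{-a.e.}
$$
On the other hand, by Lemma \ref{first}, the Cauchy--Schwarz inequality and Lemma \ref{BLlemma},
$$
\E\tr H_1\le C^2\,\E\Bigl|\sum_{j\ge2}\lambda_jx_j\Bigr|^2\le C^2(1-\lambda_1)\sum_{j\ge2}\lambda_j\,\E\tr H_j^{-1}.
$$
As $\E\tr H_1$ is finite, we conclude that $\lambda_1<1-\lambda_1$.

Now let $\max_i\lambda_i<\frac12$. Consider the convex function
$$
F(y)=\sum_{i<j}e^{y_i+y_j}-\sum_i\lambda_iy_i,\qquad y\in\R^k .
$$
It tends to $+\infty$ along every ray from the origin. This is clear if $y_i+y_j>0$ for some $i\ne j$. Otherwise we claim that $\sum_i\lambda_iy_i<0$ for $y\ne0$. This is obvious if all $y_i\le0$. If, say, $y_1>0$, then $y_j\le-y_1$ for $j\ge2$, and the sum is at most $(2\lambda_1-1)y_1<0$. Hence $F$ has a minimum point $y$, and $s_i=e^{y_i}$ solves (\ref{scaling}).

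Put $t_i=s_i/(\sqrt C\lambda_i)$. By (\ref{scaling}), $J'_{ij}=s_is_j$, $i\ne j$, is a weight matrix with row sums $\lambda_i$. If $(U_i)$ is a solution, normalized as above, then the functions $U_i(t_ix)$ form a critical tuple for $(\lambda,J')$. The graph of $J'$ is complete, so it contains a triangle, and the measures are centered. Theorem \ref{thm-critical} gives $U_i(x)=|x|^2/(2t_i^2)+a_i$, as claimed.

Conversely, for these functions $\mu_i$ is the centered Gaussian measure with covariance $t_i^2I$. The barycenter is the centered Gaussian measure with covariance $t^2I$, where $t=\sum_j\lambda_jt_j=C^{-1/2}\sum_js_j$. By (\ref{scaling}),
$$
t_i\Bigl(\frac1{Ct_i^2}+\lambda_i\Bigr)=\frac1{\sqrt C}\Bigl(\frac{\lambda_i}{s_i}+s_i\Bigr)=t .
$$
So $\nabla U_i/C+\lambda_ix$ pushes $\mu_i$ forward onto the barycenter, which is (\ref{KE}).
\end{proof}

\begin{remark}
The finiteness of the $U_i$ cannot be dropped from Theorem \ref{thm-critical}. If every $U_i$ equals $|x|^2/2$ on a fixed convex body and $+\infty$ outside it, then (\ref{critical}) holds with $\lambda=d$, with equality for the diagonal coupling.
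\end{remark}

\end{document}
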